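\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=[rgb]{0,0,1},citecolor=[rgb]{1,0,0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\git}{\ensuremath{/\!\!/}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\head}{h}
\DeclareMathOperator{\tail}{t}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
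\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}

\title{Irreducibility and normality \\ of moment map fibres for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary quiver, dimension vector and deformation parameter, we determine when the fibre of the moment map is irreducible: the distinct terms in the canonical decomposition of the dimension vector must be pairwise orthogonal, and none of them may occur in a decomposition of another. When the fibre contains a simple module, we show that it is normal if and only if the corresponding quiver variety has no singularities of type $D$ or $E$ in codimension two, and we obtain a related criterion for unique factorisation. The criteria for irreducibility and normality extend to the representation varieties of $2$-Calabi--Yau algebras, and in particular to those of cocompact Fuchsian groups.
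\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$, possibly with loops, and let $\overline{Q}$ be its double. For a dimension vector $\alpha\in\NN^I$, the group $G(\alpha)\coloneqq\prod_{i\in I}\GL(\alpha_i,\CC)$ acts on the symplectic vector space $\Rep(\overline{Q},\alpha)$ with moment map $\mu(x)=\sum_{a\in Q}[x_a,x_{a^*}]$. Every $\lambda\in\CC^I$ determines a fibre and a quotient,
\begin{equation}\label{eqn:quotient}
\pi\colon X_\lambda(\alpha)\coloneqq\mu^{-1}(\lambda)\longrightarrow \MM_\lambda(\alpha)\coloneqq X_\lambda(\alpha)\git G(\alpha),
\end{equation}
both of which we take with the \emph{reduced} scheme structure. The points of $X_\lambda(\alpha)$ are the modules of dimension vector $\alpha$ over the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH98}, and the quiver variety $\MM_\lambda(\alpha)$ parametrises the semisimple ones up to isomorphism.

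The target of \eqref{eqn:quotient} is well understood. Crawley-Boevey \cite{CB01} described the set $\Sigma_\lambda$ of dimension vectors of simple modules in terms of the root system of $Q$, and he showed that $\MM_\lambda(\alpha)$ is irreducible \cite{CB02} and normal \cite{CB03} whenever it is non-empty. It is non-empty precisely when $\alpha$ lies in the monoid $P_\lambda$ generated by the set $R_\lambda^+$ of positive roots $\beta$ with $\lambda\cdot\beta=0$. Every such $\alpha$ has a \emph{canonical decomposition}
\begin{equation}\label{eqn:canonical}
\alpha=m_1\sigma_1+\dots+m_k\sigma_k
\end{equation}
with $m_t\geq1$ and distinct $\sigma_t\in\Sigma_\lambda$, of which every other decomposition into elements of $\Sigma_\lambda$ is a refinement.

The source of \eqref{eqn:quotient} behaves less uniformly. For the quiver with one loop it is the commuting variety, whose irreducibility goes back to Motzkin and Taussky \cite{MT55}. For a Dynkin quiver and $\lambda=0$, its components index Lusztig's canonical basis \cite{Lusztig91,KS97}. Crawley-Boevey \cite{CB01} proved that it is irreducible when $\alpha\in\Sigma_\lambda$, and Gan and Ginzburg \cite{GG06} studied its components when $\mu$ is flat. For the quiver of type $\widetilde{A}_1$, the fibre $X_0(m,n)$ is the commuting variety of the symmetric pair $(\mathfrak{gl}_{m+n},\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$; here Panyushev and Yakimova \cite{Yakimova05,PY07} showed for $m,n\geq1$ that irreducibility holds exactly when $m=n$. As for singularities, Budur \cite{Budur21} and Vernet \cite{Vernet22} found classes of quivers with many loops for which the zero fibre has rational singularities, and so is normal. To our knowledge, no necessary and sufficient condition for irreducibility or for normality was available for a general quiver.

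Our first result settles the question of irreducibility in all cases. We write $(-,-)$ for the symmetric bilinear form of $Q$, and we set $p(\alpha)\coloneqq1-\frac12(\alpha,\alpha)$.

\begin{thm}\label{thm:irreducible}
Let $\alpha\in P_\lambda$ have canonical decomposition \eqref{eqn:canonical}. The following are equivalent:
\begin{enumerate}
\item[\one] the fibre $X_\lambda(\alpha)$ is irreducible;
\item[\two] the semisimple modules are dense in $X_\lambda(\alpha)$;
\item[\three] for all $s\neq t$, we have $(\sigma_s,\sigma_t)=0$ and $\sigma_s-\sigma_t\notin P_\lambda$.
\end{enumerate}
\end{thm}

For $\sigma\in\Sigma_\lambda$, the scheme $\mu^{-1}(\lambda)$ is a reduced and irreducible complete intersection whose quotient is normal, so one might expect it to be normal itself. This can fail, and the failure is governed by the $ADE$ types of the Kleinian singularities that occur in codimension two in the quotient.

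\begin{thm}\label{thm:normal}
Let $\sigma\in\Sigma_\lambda$. The following are equivalent:
\begin{enumerate}
\item[\one] the fibre $X_\lambda(\sigma)$ is normal;
\item[\two] every singularity of $\MM_\lambda(\sigma)$ in codimension two is of type $A$;
\item[\three] there is no decomposition $\sigma=2\gamma+\beta_1+\dots+\beta_r$ into elements of $R_\lambda^+$ in which $\gamma$ is a real root and $\sum_jp(\beta_j)=p(\sigma)-1$.
\end{enumerate}
\end{thm}

Singularities of type $A$ are detected instead by the class group. If $\sigma\in\Sigma_0$ and $\lambda\cdot\sigma=0$, then $\CC[X_\lambda(\sigma)]$ is a unique factorisation domain if and only if $\MM_\lambda(\sigma)$ is nonsingular in codimension two; see Theorem~\ref{thm:UFD}.

To show that a fibre is reducible, we build extensions of semisimple modules in two opposite orders and compare them with a general module. The remaining implications rest on Crawley-Boevey's \'etale local description of \eqref{eqn:quotient}, which reduces them to statements about extended Dynkin quivers. Both tools are available for any $2$-Calabi--Yau algebra, and in Section~\ref{sec:CY} we obtain the same criteria in that setting. For example, if $\Gamma$ is a cocompact Fuchsian group of positive genus, then every connected component of $\Hom(\Gamma,\GL(n,\CC))$ is irreducible, whereas both reducible and non-normal components occur for triangle groups. For recent work on irreducibility of the corresponding character varieties, see Shu \cite{Shu26}.

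We leave two questions open. First, we do not list the components of a reducible fibre. Second, Theorems~\ref{thm:irreducible} and~\ref{thm:normal} decide whether $X_\lambda(\alpha)$ is normal for every $\alpha$, except when an isotropic term of type $A$ is repeated in \eqref{eqn:canonical}; see Corollary~\ref{cor:normalgeneral}. The excluded case contains the classical problem of whether the commuting variety is normal.

\smallskip

\noindent{\bf Notation.} For $\alpha,\beta\in\ZZ^I$ we write $\alpha\cdot\beta=\sum_i\alpha_i\beta_i$ and
\[
(\alpha,\beta)=2\,\alpha\cdot\beta-\sum_{a\in Q}\big(\alpha_{\tail(a)}\beta_{\head(a)}+\alpha_{\head(a)}\beta_{\tail(a)}\big),\qquad q(\alpha)=\tfrac12(\alpha,\alpha)=1-p(\alpha).
\]
The coordinate vectors are denoted $\varepsilon_i$. A root $\beta$ is real if $p(\beta)=0$, imaginary if $p(\beta)\geq1$, and isotropic if $p(\beta)=1$. The quiver with one loop counts as extended Dynkin of type $\widetilde{A}_0$, and $\delta$ is the minimal imaginary root of an extended Dynkin quiver. Modules are finite-dimensional, and a \emph{brick} is a module whose only endomorphisms are scalars.

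\section{Simple modules and local quivers}

By definition, $\Sigma_\lambda$ consists of those $\sigma\in R_\lambda^+$ such that $p(\sigma)>\sum_jp(\beta_j)$ for every decomposition $\sigma=\beta_1+\dots+\beta_r$ into $r\geq2$ elements of $R_\lambda^+$. Any decomposition into elements of $R_\lambda^+$ can therefore be refined to a decomposition into elements of $\Sigma_\lambda$ without decreasing the sum of the values of $p$. We use the following results of Crawley-Boevey throughout.

\begin{thm}[{\cite[Theorem~1.2, Corollary~5.7]{CB01}, \cite[Theorem~1.1, Proposition~1.2]{CB02}}]\label{thm:CB}
Let $\lambda\in\CC^I$.
\begin{enumerate}
\item[\one] There is a simple $\Pi^\lambda$-module of dimension vector $\sigma$ if and only if $\sigma\in\Sigma_\lambda$. In this case the scheme $\mu^{-1}(\lambda)$ is a reduced and irreducible complete intersection of dimension $\sigma\cdot\sigma-1+2p(\sigma)$, and its general point is simple.
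\item[\two] A nonzero $\sigma\in P_\lambda$ lies in $\Sigma_\lambda$ if and only if $(\beta,\beta')\leq-2$ whenever $\sigma=\beta+\beta'$ for nonzero $\beta,\beta'\in P_\lambda$.
\item[\three] Every $\alpha\in P_\lambda$ has a decomposition \eqref{eqn:canonical} that is refined by all of its decompositions into elements of $\Sigma_\lambda$. If $p(\sigma_t)\geq2$, then $m_t=1$.
\end{enumerate}
\end{thm}

For $\Pi^\lambda$-modules $M,N$ of dimension vectors $\alpha,\beta$, we have
\begin{equation}\label{eqn:ext}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\alpha,\beta).
\end{equation}
This is \cite[Lemma~1]{CB00} for $\lambda=0$, and the same proof works for any $\lambda$; see also \cite{CBK22}. In particular, two non-isomorphic simple modules with orthogonal dimension vectors have no extensions in either direction. Recall that if the isomorphism classes of the composition factors of a module are partitioned into sets with no extensions between different sets, then the module decomposes accordingly as a direct sum.

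\begin{lem}\label{lem:simples}
Let $\sigma,\gamma\in\Sigma_\lambda$.
\begin{enumerate}
\item[\one] If $\sigma$ is real, there is a unique simple module $S$ of dimension vector $\sigma$, and $\Ext^1(S,S)=0$. If $\sigma$ is imaginary, there are infinitely many.
\item[\two] We have $(\sigma,\gamma)\leq0$, unless $\sigma=\gamma$ is real.
\item[\three] Suppose that $\lambda=0$. If $\sigma$ is real, then it is a coordinate vector. If $\sigma$ is isotropic, then its support is an extended Dynkin quiver and $\sigma=\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
The real case of \one\ follows from \eqref{eqn:ext}. The imaginary case holds because the simple modules depend on $2p(\sigma)$ parameters by Theorem~\ref{thm:CB}\one. For \two, apply \eqref{eqn:ext} to two non-isomorphic simple modules. For \three, a real element of $\Sigma_0$ admits no proper decomposition into positive roots, so it is a coordinate vector. If $\sigma$ is isotropic, then $(\sigma,\varepsilon_i)\leq0$ for all $i$ by \two, and $(\sigma,\sigma)=0$ forces equality on the support of $\sigma$. This support is connected, so it is extended Dynkin and $\sigma$ is a multiple of $\delta$. Theorem~\ref{thm:CB}\two\ gives $\sigma=\delta$.
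\end{proof}

Let $M=\bigoplus_vS_v^{\oplus e_v}$ be a semisimple module of dimension vector $\alpha$, where the $S_v$ are pairwise non-isomorphic simple modules of dimension vectors $\beta_v$, and where $e_v\geq1$. The \emph{local quiver} $Q_M$ has a vertex for each $v$, with $p(\beta_v)$ loops at $v$ and $-(\beta_v,\beta_w)$ arrows between distinct vertices $v$ and $w$. Thus the linear map $\varepsilon_v\mapsto\beta_v$ preserves the bilinear forms and sends $e\coloneqq(e_v)$ to $\alpha$. We write $X_M$ for the variety $X_0(e)$ associated to $Q_M$.

\begin{thm}[{\cite[Section~4]{CB03}, \cite[Section~3]{BS21}}]\label{thm:local}
There is an affine $G(e)$-variety $Z$ with a fixed point $z$, together with equivariant \'etale morphisms
\[
G(\alpha)\times^{G(e)}Z\longrightarrow X_\lambda(\alpha)\qquad\text{and}\qquad Z\longrightarrow X_M
\]
that send $z$ to $M$ and to $0$ respectively. Each is obtained by base change from the induced morphism of affine quotients, which is \'etale.
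\end{thm}

\begin{cor}\label{cor:local}
Let $N$ be a module with semisimplification $M$.
\begin{enumerate}
\item[\one] If the semisimple modules are dense in $X_M$, then $N$ is a limit of semisimple modules.
\item[\two] The variety $X_\lambda(\alpha)$ is normal at $M$ if and only if $X_M$ is normal, and in that case it is normal at $N$.
\end{enumerate}
\end{cor}
\begin{proof}
The morphisms of Theorem~\ref{thm:local} are open and identify fibres of the quotient maps, so they match up closed orbits. These are the orbits of the semisimple modules. Every invariant open set that contains $M$ also contains $N$, which gives \one\ and the last assertion of \two. The rest of \two\ holds because $X_M$ is a cone, so it is normal if it is normal at the origin.
\end{proof}

\section{Comparing extensions in opposite orders}\label{sec:necessary}

In this section we show that condition \three\ of Theorem~\ref{thm:irreducible} is necessary for irreducibility. Inserting copies of a rigid simple module at the top or at the bottom of a module is a standard device from \cite{Lusztig91,KS97}, and we need it in the following form.

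\begin{lem}\label{lem:insert}
Let $S$ be a simple module whose dimension vector $\sigma$ is real. Let $L$ be a module of dimension vector $\beta$ that does not have $S$ as a composition factor, and put $d\coloneqq-(\sigma,\beta)$. For every $m\geq0$ there are modules $E,E'$ of dimension vector $\beta+m\sigma$ such that
\[
\dim\Hom(E,S)=\dim\Hom(S,E')=\max(m-d,0).
\]
\end{lem}
\begin{proof}
We have $\dim\Ext^1(L,S)=d$ by \eqref{eqn:ext}. An extension $0\to S^{\oplus m}\to E\to L\to0$ is determined by its connecting homomorphism $\CC^m\to\Ext^1(L,S)$, whose kernel is $\Hom(E,S)$. It suffices to choose a linear map of maximal rank. The construction of $E'$ is dual.
\end{proof}

\begin{prop}\label{prop:orthogonal}
If $X_\lambda(\alpha)$ is irreducible, then $(\sigma_s,\sigma_t)=0$ for all $s\neq t$.
\end{prop}
\begin{proof}
Put $r\coloneqq\sum_tm_t$. By Theorem~\ref{thm:CB}\three, every module in $X_\lambda(\alpha)$ has length at least $r$, and when equality holds, the dimension vectors of its composition factors are the terms of \eqref{eqn:canonical}. The modules of length greater than $r$ form a proper closed subset, because flag varieties are projective. Hence a general module $N$ has length $r$.

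Call an index $t$ \emph{linked} if $(\sigma_s,\sigma_t)\neq0$ for some $s\neq t$. We claim that $N$ has no simple quotient of dimension vector $\sigma_t$ when $t$ is linked. Let $L$ be a direct sum of $m_s$ simple modules of dimension vector $\sigma_s$ for each $s\neq t$. Lemma~\ref{lem:simples}\two\ shows that
\[
d\coloneqq-(\sigma_t,\alpha-m_t\sigma_t)>0.
\]

Suppose first that $\sigma_t$ is imaginary. Choose pairwise non-isomorphic simple modules $S_1,\dots,S_{m_t}$ of dimension vector $\sigma_t$. Each space $\Ext^1(L,S_j)$ has dimension $d$, so there is an extension
\[
0\longrightarrow\bigoplus_jS_j\longrightarrow E\longrightarrow L\longrightarrow0
\]
with nonzero component in each of them. Then $\Hom(E,S_j)=0$ for all $j$. Any quotient of $E$ of dimension vector $\sigma_t$ is simple, since otherwise we could merge several terms of \eqref{eqn:canonical} and obtain a decomposition with fewer than $r$ terms. It follows that $E$ has no quotient of dimension vector $\sigma_t$. This is an open condition, so it holds for $N$ by irreducibility.

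Suppose next that $\sigma_t$ is real, with simple module $S$. Lemma~\ref{lem:insert} and semicontinuity show that both $\dim\Hom(N,S)$ and $\dim\Hom(S,N)$ are at most $\max(m_t-d,0)$. On the other hand, \eqref{eqn:ext} gives
\[
\dim\Hom(N,S)+\dim\Hom(S,N)\geq(\alpha,\sigma_t)=2m_t-d.
\]
If $d<m_t$, we obtain $2m_t-2d\geq2m_t-d$, contradicting $d>0$. Therefore $d\geq m_t$ and $\Hom(N,S)=0$. This proves the claim.

There are no extensions between composition factors of $N$ with linked and unlinked indices, so $N=N'\oplus N''$, where $N'$ contains precisely the factors with linked indices. By the claim, $N'$ has no simple quotient. Thus $N'=0$, and no index is linked.
\end{proof}

\begin{prop}\label{prop:notsummand}
If $X_\lambda(\alpha)$ is irreducible, then $\sigma_s-\sigma_t\notin P_\lambda$ for all $s\neq t$.
\end{prop}
\begin{proof}
Suppose that $\sigma_s-\sigma_t\in P_\lambda$. By Proposition~\ref{prop:orthogonal} and Theorem~\ref{thm:CB}\two,
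\[
(\sigma_t,\sigma_t)=-(\sigma_t,\sigma_s-\sigma_t)\geq2,
\]
so $\sigma_t$ is real. Let $S$ be the corresponding simple module. It has no self-extensions, and by orthogonality it has no extensions with the other composition factors of a general module. A general module therefore has $S^{\oplus m_t}$ as a direct summand, and semicontinuity gives
\begin{equation}\label{eqn:lowerbound}
\dim\Hom(E,S)\geq m_t\qquad\text{for all }E\in X_\lambda(\alpha).
\end{equation}

By assumption, $S$ is a summand of a semisimple module of dimension vector $\sigma_s$. Hence $X_\lambda(\alpha)$ contains a semisimple module $S^{\oplus(m_t+\ell)}\oplus L$, where $\ell\geq1$ and $S$ does not occur in $L$. Since $(\alpha,\sigma_t)=2m_t$, we have
\[
-\big(\sigma_t,\alpha-(m_t+\ell)\sigma_t\big)=2\ell.
\]
Lemma~\ref{lem:insert} now produces $E\in X_\lambda(\alpha)$ with $\dim\Hom(E,S)=\max(m_t-\ell,0)<m_t$, contrary to \eqref{eqn:lowerbound}.
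\end{proof}

\section{Separating the terms of the canonical decomposition}\label{sec:sufficient}

We turn to the converse. We say that $\gamma\in\Sigma_\lambda$ is a \emph{constituent} of $\sigma\in\Sigma_\lambda$ if $\sigma-\gamma\in P_\lambda$, that is, if $\gamma$ occurs in some decomposition of $\sigma$ into elements of $\Sigma_\lambda$. In particular, $\sigma$ is a constituent of itself.

\begin{lem}\label{lem:constituents}
Assume condition \three\ of Theorem~\ref{thm:irreducible}. If $\gamma$ and $\gamma'$ are constituents of $\sigma_s$ and $\sigma_t$ respectively, where $s\neq t$, then $\gamma\neq\gamma'$ and $(\gamma,\gamma')=0$.
\end{lem}
\begin{proof}
No constituent of $\sigma_t$ is equal to $\sigma_s$, so each one pairs non-positively with $\sigma_s$ by Lemma~\ref{lem:simples}\two. Summing over a decomposition of $\sigma_t$ and using $(\sigma_s,\sigma_t)=0$, we find that $\sigma_s$ is orthogonal to every constituent of $\sigma_t$. The same holds with $s$ and $t$ exchanged.

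Suppose that $\sigma_s$ and $\sigma_t$ have a common constituent, and choose a decomposition of each in which it occurs. Let $\nu\neq0$ be the sum of the terms that the two decompositions share, counted with multiplicity, and write
\[
\sigma_s=\nu+\beta,\qquad\sigma_t=\nu+\beta'.
\]
The terms of $\beta$ differ from those of $\beta'$, so $(\beta,\beta')\leq0$. The vectors $\nu,\sigma_s,\sigma_t$ are pairwise orthogonal by the first paragraph. Hence $(\nu,\nu)=(\beta,\beta')\leq0$, and
\[
(\nu,\beta)=(\nu,\beta')=-(\nu,\nu)\geq0.
\]
Theorem~\ref{thm:CB}\two\ forces $\beta=\beta'=0$, so $\sigma_s=\sigma_t$, a contradiction.

Thus $\gamma'$ differs from every constituent of $\sigma_s$, and so it pairs non-positively with each of them. Since $(\sigma_s,\gamma')=0$, all of these pairings vanish.
\end{proof}

It remains to deal with repeated isotropic terms. For a quiver without loops, let $\Lambda(\alpha)\subseteq X_0(\alpha)$ be the closed set of nilpotent modules, namely those whose composition factors are all one-dimensional. Lusztig \cite[Theorem~12.3]{Lusztig91} proved that $\Lambda(\alpha)$ has pure dimension
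\begin{equation}\label{eqn:Lusztig}
\dim\Lambda(\alpha)=\dim\Rep(Q,\alpha)=\alpha\cdot\alpha-q(\alpha).
\end{equation}

\begin{lem}\label{lem:ndelta}
If $Q$ is extended Dynkin, then the semisimple modules are dense in $X_0(n\delta)$ for all $n\geq0$.
\end{lem}
\begin{proof}
In type $\widetilde{A}_0$ this is the theorem of Motzkin and Taussky \cite{MT55}. Assume then that $Q$ has no loops, and argue by induction on $n$. Put $\alpha=n\delta$ with $n\geq1$. The space $\Rep(\overline{Q},\alpha)$ has dimension $2\,\alpha\cdot\alpha$, and $\mu$ takes values in the tuples of matrices of total trace zero. Every component of $X_0(\alpha)$ therefore has dimension at least $\alpha\cdot\alpha+1$. By \eqref{eqn:Lusztig}, no component lies in $\Lambda(\alpha)$, so it suffices to show that a module $N$ which is not nilpotent is a limit of semisimple modules.

Lemma~\ref{lem:simples}\three\ shows that $\Sigma_0$ consists of $\delta$ and the coordinate vectors. Since $\delta$ lies in the radical of the bilinear form, we have
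\[
N=N_0\oplus N_1\oplus\dots\oplus N_\ell,\qquad\ell\geq1,
\]
where $N_0$ is nilpotent and, for $j\geq1$, all composition factors of $N_j$ are isomorphic to a single simple module of dimension vector $\delta$. The dimension vector of $N_0$ is a smaller multiple of $\delta$, so $N_0$ is a limit of semisimple modules by induction. For $j\geq1$, the local quiver of the semisimplification of $N_j$ has type $\widetilde{A}_0$, so $N_j$ is such a limit by Corollary~\ref{cor:local}\one. The same is then true of $N$.
\end{proof}

We can now prove the first of our main results.

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Propositions~\ref{prop:orthogonal} and~\ref{prop:notsummand} show that \one\ implies \three. List the terms of \eqref{eqn:canonical} with multiplicity as $\sigma^{(1)},\dots,\sigma^{(r)}$. By Theorem~\ref{thm:CB}\three, every semisimple module of dimension vector $\alpha$ can be written as
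\begin{equation}\label{eqn:refine}
M=M^{(1)}\oplus\dots\oplus M^{(r)},
\end{equation}
where $M^{(j)}$ has dimension vector $\sigma^{(j)}$. All semisimple modules therefore lie in the image of the direct sum morphism
\begin{equation}\label{eqn:sum}
G(\alpha)\times\prod_jX_\lambda(\sigma^{(j)})\longrightarrow X_\lambda(\alpha),
\end{equation}
whose source is irreducible. Thus \two\ implies \one.

Assume \three. By Corollary~\ref{cor:local}\one, it suffices to show that the semisimple modules are dense in $X_M$ for every $M$ as in \eqref{eqn:refine}. Write $e=e^{(1)}+\dots+e^{(r)}$ for the corresponding decomposition of the dimension vector of $Q_M$. Applying Theorem~\ref{thm:CB}\two\ first to $Q$ and then to $Q_M$, we see that each $e^{(j)}$ lies in the set $\Sigma_0$ of $Q_M$.

We claim that for $i\neq j$, either $e^{(i)}=e^{(j)}$, or the supports of these two vectors are disjoint and are not joined by an arrow. If $\sigma^{(i)}\neq\sigma^{(j)}$, this is Lemma~\ref{lem:constituents}. If $\sigma^{(i)}=\sigma^{(j)}$ is real, then Lemma~\ref{lem:simples} shows that both vectors equal the coordinate vector of the unique simple module of that dimension vector. By Theorem~\ref{thm:CB}\three, the only other possibility is that $\sigma^{(i)}=\sigma^{(j)}$ is isotropic. In that case each vector is the minimal imaginary root of its support, and $(e^{(i)},e^{(j)})=0$. We have $(e^{(i)},\varepsilon_v)\leq0$ for every vertex $v$, with strict inequality if $v$ is outside the support of $e^{(i)}$ and adjacent to it. The support of $e^{(j)}$ is connected and contains no such vertex, so it is either contained in the support of $e^{(i)}$, or disjoint from it and not adjacent to it. The claim follows by symmetry.

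Consequently, $X_M$ is a product of varieties $X_0(ne^{(j)})$, one for each distinct vector $e^{(j)}$. Such a factor is a point if $e^{(j)}$ is real. It is covered by Lemma~\ref{lem:ndelta} if $e^{(j)}$ is isotropic. Otherwise $n=1$, and its general point is simple by Theorem~\ref{thm:CB}\one. In each case the semisimple modules are dense, which proves \two.
\end{proof}

The next statement extends the result of Panyushev and Yakimova from the group of order two to all finite subgroups of $\SL(2,\CC)$.

\begin{cor}\label{cor:McKay}
Let $\Gamma\subset\SL(2,\CC)$ be a nontrivial finite subgroup, and let $V$ be a finite-dimensional representation of $\Gamma$. The variety of $\Gamma$-equivariant $\CC[x,y]$-module structures on $V$ is irreducible if and only if $V$ is a multiple of the regular representation or $\Hom_\Gamma(V\otimes\CC^2,V)=0$.
\end{cor}
\begin{proof}
This variety is $X_0(\alpha)$ for the extended Dynkin quiver of $\Gamma$, where $\alpha$ records the multiplicities of the irreducible representations in $V$, and where $\delta$ corresponds to the regular representation \cite{CBH98}. The canonical decomposition is $\alpha=n\delta+\sum_im_i\varepsilon_i$ with $n$ as large as possible. Since $\delta-\varepsilon_i\in P_0$, condition \three\ of Theorem~\ref{thm:irreducible} holds for $n\geq1$ exactly when all $m_i$ vanish. For $n=0$, it holds exactly when no two vertices in the support of $\alpha$ are adjacent.
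\end{proof}

\begin{remark}
Corollary~\ref{cor:McKay} concerns only the underlying variety. We do not address whether the scheme $\mu^{-1}(0)$ is reduced for the dimension vector $n\delta$, a question that is left open by Craw and Yamagishi \cite{CY26}.
\end{remark}

\section{Detecting normality via Kleinian singularities}\label{sec:normal}

Fix $\sigma\in\Sigma_\lambda$. The cokernel of the differential of $\mu$ at a module $N$ is dual to $\End(N)$. By Theorem~\ref{thm:CB}\one\ and the Jacobian criterion, the nonsingular points of $X_\lambda(\sigma)$ are precisely the bricks. Serre's criterion then shows that $X_\lambda(\sigma)$ is normal if and only if the modules that are not bricks form a subset of codimension at least two.

For a semisimple module $M=\bigoplus_vS_v^{\oplus e_v}$ of dimension vector $\sigma$, define the \emph{defect} of $M$ to be
\[
c(M)\coloneqq p(\sigma)-\sum_vp(\beta_v).
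\]
It is zero if $M$ is simple and positive otherwise. Stratify $\MM_\lambda(\sigma)$ by representation type, that is, by the collection of pairs $(e_v,\beta_v)$. The stratum $Y_M$ that contains $M$ satisfies
\begin{equation}\label{eqn:codim}
\operatorname{codim}Y_M=2c(M)\qquad\text{and}\qquad\operatorname{codim}\pi^{-1}(Y_M)\geq c(M)
\end{equation}
by \cite[Theorem~1.3]{CB01} and \cite[Corollary~6.4]{CB03}. Only the modules of defect one are therefore relevant to normality. The first part of the next lemma is the description of the strata of codimension two given by Bellamy and Schedler \cite{BS21}; we include the short proof.

\begin{lem}\label{lem:defectone}
Let $\sigma\in\Sigma_\lambda$.
\begin{enumerate}
\item[\one] If $c(M)=1$, then $e_v=1$ whenever $\beta_v$ is imaginary. The quiver $Q_M^\circ$ obtained by deleting the loops of $Q_M$ is extended Dynkin with $e=\delta$, and $X_M\cong X_0(\delta)\times\CC^{2p(\sigma)-2}$.
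\item[\two] Any decomposition of $\sigma$ into elements of $R_\lambda^+$ on which the values of $p$ add up to $p(\sigma)-1$ is refined by the dimension vectors of the simple summands of some $M$ with $c(M)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
For \one, we have
\[
p(\sigma)>\sum_ve_vp(\beta_v)\geq\sum_vp(\beta_v)=p(\sigma)-1,
\]
so $e_v=1$ at every vertex that carries a loop. Deleting the loops therefore lowers $p(e)$ from $p(\sigma)$ to $1$, and it does not change $(b,e-b)$ for $0\leq b\leq e$. By Theorem~\ref{thm:CB}\two, the vector $e$ is an isotropic element of the set $\Sigma_0$ of $Q_M^\circ$, so Lemma~\ref{lem:simples}\three\ applies. Loops at vertices of dimension one do not contribute to the moment map, which gives the product decomposition.

For \two, refine the decomposition to one into elements of $\Sigma_\lambda$ without decreasing the sum of the values of $p$. The sum remains less than $p(\sigma)$, so it is unchanged. Now choose a simple module for each term, using pairwise non-isomorphic modules for the imaginary terms.
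\end{proof}

For an extended Dynkin quiver without loops, $\MM_0(\delta)$ is the Kleinian singularity of the corresponding type \cite{CBH98}. Thus the singularities of $\MM_\lambda(\sigma)$ in codimension two are those along the strata of defect one, and their types are the types of the quivers $Q_M^\circ$.

\begin{prop}\label{prop:delta}
Let $Q$ be an extended Dynkin quiver without loops. Then $X_0(\delta)$ is normal if and only if $Q$ has type $\widetilde{A}$.
\end{prop}
\begin{proof}
In type $\widetilde{A}_{n-1}$, after changing signs of coordinates, we have
\[
X_0(\delta)=\{x_1y_1=x_2y_2=\dots=x_ny_n\}\subset\CC^{2n},
\]
which has dimension $n+1$. A module fails to be a brick exactly when $x_j=y_j=0$ for at least two values of $j$. All of the products then vanish, so this locus has dimension $n-2$. Hence $X_0(\delta)$ is normal.

In types $\widetilde{D}$ and $\widetilde{E}$, choose a vertex $i$ with $\delta_i\geq2$, and let $S_i$ be the vertex simple. We use the crystal operators of Lusztig and Kashiwara--Saito \cite[Section~5]{KS97}. To an irreducible component $Z$ of $\Lambda(\beta)$, they attach components $f_iZ$ and $f_i^*Z$ of $\Lambda(\beta+\varepsilon_i)$. A general module in $f_iZ$ has a submodule in $Z$ with quotient $S_i$, and a general module in $f_i^*Z$ has a submodule $S_i$ with quotient in $Z$.

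Take any component $Z$ of $\Lambda(\delta-2\varepsilon_i)$. By semicontinuity, every module in $f_i^*Z$ contains $S_i$. A general module $N$ in $D\coloneqq f_if_i^*Z$ therefore has $S_i$ both as a submodule and as a quotient, and the composition $N\to S_i\to N$ is an endomorphism of rank one. It follows that $D$ lies in the singular locus of $X_0(\delta)$. However, $\dim D=\delta\cdot\delta$ by \eqref{eqn:Lusztig}, while $\dim X_0(\delta)=\delta\cdot\delta+1$. Thus $X_0(\delta)$ is singular along a divisor.
\end{proof}

\begin{example}\label{exa:D4}
In type $\widetilde{D}_4$, a point of $X_0(\delta)$ comprises vectors $v_1,\dots,v_4\in\CC^2$ and covectors $\xi_1,\dots,\xi_4$ such that $\xi_j(v_j)=0$ and $\sum_jv_j\otimes\xi_j=0$. This variety has dimension $9$. Consider the points for which there is a line $\ell$ that contains every $v_j$ and is annihilated by every $\xi_j$. They form a subset of dimension $1+4+4-1=8$, and each of them has a nilpotent endomorphism with kernel and image $\ell$ at the central vertex.
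\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $c(M)=1$. By Corollary~\ref{cor:local}\two, Lemma~\ref{lem:defectone}\one\ and Proposition~\ref{prop:delta}, the variety $X_\lambda(\sigma)$ is normal along $\pi^{-1}(Y_M)$ if and only if $Q_M^\circ$ has type $\widetilde{A}$. In particular, \one\ implies \two. If \two\ holds, then $X_\lambda(\sigma)$ is normal outside the preimages of the strata of defect at least two, and these have codimension at least two by \eqref{eqn:codim}. Serre's criterion gives \one.

The quiver $Q_M^\circ$ has type $\widetilde{D}$ or $\widetilde{E}$ if and only if $e_v\geq2$ for some $v$. In that case $\beta_v$ is real, and the summands of $M$ provide a decomposition as in \three\ with $\gamma=\beta_v$. Conversely, suppose that such a decomposition exists. In the proof of Lemma~\ref{lem:defectone}\two, refine the two copies of $\gamma$ in the same way. The sum of the values of $p$ does not increase, so every term in the refinement of $\gamma$ is real. We obtain a module of defect one with a repeated summand. Thus \two\ and \three\ are equivalent.
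\end{proof}

Combining the two main theorems, we obtain the following for a general dimension vector.

\begin{cor}\label{cor:normalgeneral}
Let $\alpha\in P_\lambda$. If $X_\lambda(\alpha)$ is normal, then $\alpha$ satisfies the conditions of Theorem~\ref{thm:irreducible} and each $\sigma_t$ satisfies those of Theorem~\ref{thm:normal}. The converse holds if $m_t=1$ for every isotropic term $\sigma_t$.
\end{cor}
\begin{proof}
Every orbit closure meets the image of \eqref{eqn:sum}, so $X_\lambda(\alpha)$ is connected. If it is normal, it is therefore irreducible, and we may assume irreducibility from now on. If no isotropic term is repeated, the proof of Theorem~\ref{thm:irreducible} gives $X_M\cong\prod_jX_{M^{(j)}}$ for every $M$ as in \eqref{eqn:refine}. Both implications then follow from Corollary~\ref{cor:local}\two.

If an isotropic term $\sigma_t$ is repeated, we may choose one of the corresponding modules $M^{(j)}$ arbitrarily, and take the others to be simple and pairwise non-isomorphic, and not to occur in the chosen one. For such $M$ the same product decomposition holds. Hence normality of $X_\lambda(\alpha)$ implies normality of every $X_\lambda(\sigma_t)$ in this case too.
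\end{proof}

\section{Unique factorisation}

We now restrict to dimension vectors $\sigma\in\Sigma_0$. Such a vector lies in $\Sigma_\lambda$ whenever $\lambda\cdot\sigma=0$.

\begin{thm}\label{thm:UFD}
Let $\sigma\in\Sigma_0$ and suppose that $\lambda\cdot\sigma=0$. The following are equivalent:
\begin{enumerate}
\item[\one] the ring $\CC[X_\lambda(\sigma)]$ is a unique factorisation domain;
\item[\two] the variety $\MM_\lambda(\sigma)$ is nonsingular in codimension two;
\item[\three] we have $\sum_jp(\beta_j)\leq p(\sigma)-2$ for every decomposition $\sigma=\beta_1+\dots+\beta_r$ into $r\geq2$ elements of $R_\lambda^+$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:defectone}, conditions \two\ and \three\ both say that there is no module of defect one.

Assume \three. Let $\rho\colon X_\lambda(\sigma)\to\Rep(Q,\sigma)$ be the morphism that forgets the arrows $a^*$, and let $U\subseteq\Rep(Q,\sigma)$ be the open set of bricks. The equation $\mu=\lambda$ is affine linear in the variables $x_{a^*}$. Over $U$, its linear part surjects onto the tuples of total trace zero \cite[Lemma~3.2]{CB01}, so $\rho^{-1}(U)\to U$ is a Zariski locally trivial bundle of affine spaces. Thus $\rho^{-1}(U)$ is nonsingular with trivial class group. We show in Proposition~\ref{prop:estimate} that its complement has codimension at least two. The complete intersection $X_\lambda(\sigma)$ is therefore normal with trivial class group, which proves \one.

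Conversely, assume \one, and suppose that there is a module of defect one. Since $\Lambda(\delta)$ is a divisor in $X_0(\delta)$, Theorem~\ref{thm:local} and Lemma~\ref{lem:defectone}\one\ show that the closed set of non-simple modules in $X_\lambda(\sigma)$ has a component $D$ of codimension one. Let $f$ be an equation for $D$. The connected group $G(\sigma)$ preserves $D$, so $f$ is a semi-invariant by Rosenlicht's theorem on units \cite[Section~1]{KKV89}.

Let $\iota$ be the involution of $X_\lambda(\sigma)$ that replaces each pair $(x_a,x_{a^*})$ by $(x_{a^*}^{\mathrm{T}},x_a^{\mathrm{T}})$. It preserves simplicity and inverts the weight of a semi-invariant. Hence $f\cdot\iota^*f$ is a nonzero invariant that vanishes somewhere, but at no simple module. It cuts out a non-empty hypersurface in $\MM_\lambda(\sigma)$ that consists of non-simple modules. This is impossible, because the non-simple modules have codimension at least two in $\MM_\lambda(\sigma)$ by \eqref{eqn:codim}.
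\end{proof}

\section{Representation varieties of \texorpdfstring{$2$}{2}-Calabi--Yau algebras}\label{sec:CY}

Let $A$ be a finitely generated $2$-Calabi--Yau $\CC$-algebra. The Euler form
\[
(M,N)\coloneqq\sum_i(-1)^i\dim\Ext^i_A(M,N)
\]
is additive and locally constant in families, and Calabi--Yau duality gives \eqref{eqn:ext}. Let $P$ be the set of connected components of the reduced representation varieties $\Rep_n(A)$ for $n\geq0$. It is a monoid under direct sum, and it inherits the Euler form. For $\alpha\in P$, write $X(\alpha)$ for the component itself and $\MM(\alpha)$ for its quotient by $\GL(n,\CC)$. Let $\Sigma\subset P$ be the set of components that contain a simple module. We define $p$ and the local quivers as before. Theorem~\ref{thm:local} holds for $X(\alpha)$ by Bocklandt, Galluzzi and Vaccarino \cite[Section~6]{BGV16}; see also Davison \cite{Davison24}.

\begin{lem}\label{lem:CY}
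Let $A$ be as above.
\begin{enumerate}
\item[\one] For $\sigma\in\Sigma$, the variety $X(\sigma)$ is irreducible, its general point is simple, and $\dim\MM(\sigma)=2p(\sigma)$. Moreover, $(\beta,\beta')\leq-2$ whenever $\sigma=\beta+\beta'$ for nonzero $\beta,\beta'\in P$.
\item[\two] If $\sigma,\sigma'\in\Sigma$ satisfy $(\sigma,\sigma')\leq-2$, then $\sigma+\sigma'\in\Sigma$.
\item[\three] Every $\alpha\in P$ has a decomposition $\alpha=\sum_tm_t\sigma_t$ with distinct $\sigma_t\in\Sigma$ that is refined by all of its decompositions into elements of $\Sigma$. If $p(\sigma_t)\geq2$, then $m_t=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $\MM(\alpha)$ is connected, and it is normal by Theorem~\ref{thm:local} and \cite{CB03}. It is therefore irreducible. If $\sigma\in\Sigma$, the simple modules are thus dense in $\MM(\sigma)$. They are the closed orbits with scalar stabiliser, so for every semisimple $M\in X(\sigma)$ the variety $X_M$ contains a simple module. Part \one\ now follows from Theorem~\ref{thm:CB}\one\ and \two\ for the local quivers.

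For \two, choose non-isomorphic simple modules $S\in X(\sigma)$ and $S'\in X(\sigma')$. The local quiver of $S\oplus S'$ has a simple module of dimension vector $(1,1)$ by Theorem~\ref{thm:CB}\two, so $S\oplus S'$ deforms to a simple module.

For \three, every decomposition $\alpha=\sum_j\sigma^{(j)}$ into elements of $\Sigma$ gives a finite direct sum morphism $\prod_j\MM(\sigma^{(j)})\to\MM(\alpha)$. The finitely many images cover the irreducible variety $\MM(\alpha)$, so one of these morphisms is surjective. Every other decomposition refines the corresponding one. The last assertion follows from \two.
\end{proof}

\begin{thm}\label{thm:CY}
Let $A$ be a finitely generated $2$-Calabi--Yau algebra.
\begin{enumerate}
\item[\one] For $\alpha\in P$, the variety $X(\alpha)$ is irreducible if and only if the semisimple modules are dense in it. This happens if and only if $(\sigma_s,\sigma_t)=0$ and $\sigma_s\notin\sigma_t+P$ for all $s\neq t$.
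\item[\two] For $\sigma\in\Sigma$, the variety $X(\sigma)$ is normal if and only if every singularity of $\MM(\sigma)$ in codimension two is of type $A$.
\end{enumerate}
\end{thm}
\begin{proof}
The only facts about $\Pi^\lambda$ used in the proof of Theorem~\ref{thm:irreducible} are formula \eqref{eqn:ext}, Theorem~\ref{thm:local}, and the statements collected in Lemma~\ref{lem:CY}\one\ and \three. All other results were applied to local quivers. That proof therefore gives \one\ once dimension vectors are replaced by classes in $P$.

For \two, the variety $X(\sigma)$ is normal if and only if every $X_M$ is normal. Each $X_M$ contains a simple module, so Theorem~\ref{thm:normal} applies to it. The quotients of the $X_M$ are cones that provide \'etale local models for $\MM(\sigma)$, and the result follows.
\end{proof}

The group algebra of a cocompact Fuchsian group
\[
\Gamma=\Big\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_d\ \Big\vert\ x_1^{n_1}=\dots=x_d^{n_d}=\prod_j[a_j,b_j]\prod_ix_i=1\Big\rangle
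\]
is $2$-Calabi--Yau, because $\Gamma$ satisfies oriented Poincar\'e duality in dimension two over $\CC$. For representations $M$ and $N$, let $c_i$ be the codimension of the fixed space of $x_i$ in $\Hom_\CC(M,N)$. The Euler form is
\begin{equation}\label{eqn:Fuchsian}
(M,N)=(2-2g)\dim M\dim N-\sum_{i=1}^dc_i.
\end{equation}

\begin{cor}
If $g\geq1$, then every connected component of $\Hom(\Gamma,\GL(n,\CC))$ is irreducible.
\end{cor}
\begin{proof}
For $s\neq t$, we have $(\sigma_s,\sigma_t)\in\{0,-1\}$ by Lemma~\ref{lem:CY}\two\ and \three. If the value is $-1$, then \eqref{eqn:Fuchsian} shows that one $c_i$ equals $1$ and the others vanish. Since the $x_i$ have finite order, their product then acts on $\Hom_\CC(M,N)$ with determinant different from $1$, which contradicts the defining relation. Hence $(\sigma_s,\sigma_t)=0$. If $\sigma_s=\sigma_t+\beta$ with $\beta\in P$, then $(\sigma_t,\sigma_t)=-(\sigma_t,\beta)\geq2$ by Lemma~\ref{lem:CY}\one, and this is impossible by \eqref{eqn:Fuchsian}. Theorem~\ref{thm:CY}\one\ applies.
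\end{proof}

\begin{example}
Let $\Gamma$ be the $(7,7,7)$ triangle group, and let $\zeta$ be a primitive seventh root of unity. Let $S$ be the trivial character, and for $1\leq j\leq4$ let $T_j$ be the character that sends $(x_1,x_2,x_3)$ to $(\zeta,\zeta^j,\zeta^{-1-j})$. By \eqref{eqn:Fuchsian}, each of these characters has square $2$, and we have $(S,T_j)=-1$ and $(T_i,T_j)=0$ for $i\neq j$.

The local quiver of $S\oplus T_1$ has type $A_2$, so this representation is an isolated point of the character variety. Its connected component in $\Hom(\Gamma,\GL(2,\CC))$ is reducible by Theorem~\ref{thm:CY}\one. The local quiver of $S^{\oplus2}\oplus T_1\oplus\dots\oplus T_4$ has type $\widetilde{D}_4$ with $e=\delta$. Its connected component in $\Hom(\Gamma,\GL(6,\CC))$ is therefore irreducible, but it is not normal by Example~\ref{exa:D4}.
\end{example}

\appendix

\section{Bounding the locus of non-bricks}

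We prove here the estimate that was used in Theorem~\ref{thm:UFD}. Recall that $\rho\colon X_\lambda(\sigma)\to\Rep(Q,\sigma)$ is the forgetful morphism and that $U$ is the set of bricks in $\Rep(Q,\sigma)$. The count of nilpotent endomorphisms below is the one used by Kac \cite{Kac80,Kac82} for dimension vectors in the fundamental region.

\begin{prop}\label{prop:estimate}
Let $\sigma\in\Sigma_0$ satisfy $\lambda\cdot\sigma=0$ and condition \three\ of Theorem~\ref{thm:UFD}. Then the complement of $\rho^{-1}(U)$ has codimension at least two in $X_\lambda(\sigma)$.
\end{prop}
\begin{proof}
We have $\dim X_\lambda(\sigma)=\sigma\cdot\sigma-q(\sigma)+p(\sigma)$. By \cite[Theorem~3.3]{CB01}, a representation $x$ lies in the image of $\rho$ if and only if the dimension vectors of its indecomposable summands lie in $R_\lambda^+$, and in that case the fibre over $x$ has dimension $\dim\End(x)-q(\sigma)$.

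Consider first the representations with $r\geq2$ indecomposable summands, of dimension vectors $\beta_1,\dots,\beta_r\in R_\lambda^+$. By \cite[Lemmas~3.4 and~4.3]{CB01}, their preimage has dimension $\sigma\cdot\sigma-q(\sigma)+\sum_jp(\beta_j)$. Its codimension is at least two by assumption.

It remains to consider the set $Y_d$ of indecomposable representations $x$ with $\dim\End(x)=d\geq2$. The nilpotent endomorphisms of such an $x$ form a vector space of dimension $d-1$. Given a nonzero nilpotent element $u$ of the Lie algebra of $G(\sigma)$, let $\nu_1,\dots,\nu_r$ be the dimension vectors of the nonzero quotients $\ker u^j/\ker u^{j-1}$, so that $r\geq2$ and $\sum_j\nu_j=\sigma$. The conjugacy class of $u$ has dimension $\sigma\cdot\sigma-\sum_j\nu_j\cdot\nu_j$, and the representations of $Q$ that commute with $u$ form a vector space of dimension $\sum_j\big(\nu_j\cdot\nu_j-q(\nu_j)\big)$. Counting pairs $(x,u)$, we obtain
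\[
\dim Y_d+d-1\leq\sigma\cdot\sigma-\sum_jq(\nu_j)
\]
for some such sequence $\nu_1,\dots,\nu_r$. Since $\dim\rho^{-1}(Y_d)=\dim Y_d+d-q(\sigma)$, it follows that
\[
\operatorname{codim}\rho^{-1}(Y_d)\geq\sum_jq(\nu_j)-q(\sigma)=-\frac12\sum_j(\nu_j,\sigma-\nu_j).
\]
As $\sigma\in\Sigma_0$ and $P_0=\NN^I$, Theorem~\ref{thm:CB}\two\ gives $(\nu_j,\sigma-\nu_j)\leq-2$ for each $j$. The codimension is therefore at least $r\geq2$.
\end{proof}

\begin{thebibliography}{KKV89}

\bibitem[BGV16]{BGV16}
R.~Bocklandt, F.~Galluzzi, and F.~Vaccarino.
\newblock The {N}ori--{H}ilbert scheme is not smooth for 2-{C}alabi--{Y}au algebras.
\newblock {\em J. Noncommut. Geom.}, 10(2):745--774, 2016.

\bibitem[BS21]{BS21}
G.~Bellamy and T.~Schedler.
\newblock Symplectic resolutions of quiver varieties.
\newblock {\em Selecta Math. (N.S.)}, 27(3):Paper No.~36, 2021.

\bibitem[Bud21]{Budur21}
N.~Budur.
\newblock Rational singularities, quiver moment maps, and representations of surface groups.
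\newblock {\em Int. Math. Res. Not. IMRN}, (15):11782--11817, 2021.

\bibitem[CB00]{CB00}
W.~Crawley-Boevey.
\newblock On the exceptional fibres of {K}leinian singularities.
\newblock {\em Amer. J. Math.}, 122(5):1027--1037, 2000.

\bibitem[CB01]{CB01}
W.~Crawley-Boevey.
\newblock Geometry of the moment map for representations of quivers.
\newblock {\em Compositio Math.}, 126(3):257--293, 2001.

\bibitem[CB02]{CB02}
W.~Crawley-Boevey.
\newblock Decomposition of {M}arsden--{W}einstein reductions for representations of quivers.
\newblock {\em Compositio Math.}, 130(2):225--239, 2002.

\bibitem[CB03]{CB03}
W.~Crawley-Boevey.
\newblock Normality of {M}arsden--{W}einstein reductions for representations of quivers.
\newblock {\em Math. Ann.}, 325(1):55--79, 2003.

\bibitem[CBH98]{CBH98}
W.~Crawley-Boevey and M.P. Holland.
\newblock Noncommutative deformations of {K}leinian singularities.
\newblock {\em Duke Math. J.}, 92(3):605--635, 1998.

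\bibitem[CBK22]{CBK22}
W.~Crawley-Boevey and Y.~Kimura.
\newblock On deformed preprojective algebras.
\newblock {\em J. Pure Appl. Algebra}, 226(12):Paper No.~107130, 2022.

\bibitem[CY26]{CY26}
A.~Craw and R.~Yamagishi.
\newblock Hilbert schemes of points on canonical surfaces, 2026.
\newblock \texttt{arXiv:2607.08913}.

\bibitem[Dav24]{Davison24}
B.~Davison.
\newblock Purity and 2-{C}alabi--{Y}au categories.
\newblock {\em Invent. Math.}, 238(1):69--173, 2024.

\bibitem[GG06]{GG06}
W.L. Gan and V.~Ginzburg.
\newblock Almost-commuting variety, $\mathcal{D}$-modules, and {C}herednik algebras.
\newblock {\em Int. Math. Res. Pap.}, Art. ID 26439, 2006.

\bibitem[Kac80]{Kac80}
V.G. Kac.
\newblock Infinite root systems, representations of graphs and invariant theory.
\newblock {\em Invent. Math.}, 56(1):57--92, 1980.

\bibitem[Kac82]{Kac82}
V.G. Kac.
\newblock Infinite root systems, representations of graphs and invariant theory. {II}.
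\newblock {\em J. Algebra}, 78(1):141--162, 1982.

\bibitem[KKV89]{KKV89}
F.~Knop, H.~Kraft, and T.~Vust.
\newblock The {P}icard group of a {$G$}-variety.
\newblock In {\em Algebraische {T}ransformationsgruppen und {I}nvariantentheorie}, volume~13 of {\em DMV Sem.}, pages 77--87. Birkh\"auser, Basel, 1989.

\bibitem[KS97]{KS97}
M.~Kashiwara and Y.~Saito.
\newblock Geometric construction of crystal bases.
\newblock {\em Duke Math. J.}, 89(1):9--36, 1997.

\bibitem[Lus91]{Lusztig91}
G.~Lusztig.
\newblock Quivers, perverse sheaves, and quantized enveloping algebras.
\newblock {\em J. Amer. Math. Soc.}, 4(2):365--421, 1991.

\bibitem[MT55]{MT55}
T.S. Motzkin and O.~Taussky.
\newblock Pairs of matrices with property {$L$}. {II}.
\newblock {\em Trans. Amer. Math. Soc.}, 80:387--401, 1955.

\bibitem[PY07]{PY07}
D.~Panyushev and O.~Yakimova.
\newblock Symmetric pairs and associated commuting varieties.
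\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 143(2):307--321, 2007.

\bibitem[Shu26]{Shu26}
C.~Shu.
\newblock The irreducibility of tame character varieties, 2026.
\newblock \texttt{arXiv:2611.33976}.

\bibitem[Ver22]{Vernet22}
T.~Vernet.
\newblock Rational singularities for moment maps of totally negative quivers, 2022.
\newblock \texttt{arXiv:2209.14791}.

\bibitem[Yak05]{Yakimova05}
O.~Yakimova.
\newblock ({I}r){R}educibility of some commuting varieties associated with involutions, 2005.
\newblock \texttt{arXiv:math/0504145}.

\end{thebibliography}

\end{document}
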